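\documentclass[12pt,a4paper]{article}
\usepackage[width=18cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\tr}{tr}

\title{\bf Entire Curves in\\ Character Varieties with Slow Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonconstant entire curve of lower order less than $1/2$ in the $\SL(\C)$ character variety of a closed surface omits all quasi-Fuchsian characters, and hence is never universal. The exponent $1/2$ is attained through every quasi-Fuchsian point. More generally, a non-elementary torsion-free convex cocompact Kleinian group lies on a nonconstant entire curve of lower order less than $1/2$ if and only if it is a free product.
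\end{abstract}

\section{\bf Introduction}

An entire curve $f:\C\to Y$ is \emph{universal} if its translates are dense in the space of all entire curves in $Y$. The first examples, for $Y=\C$, are due to Birkhoff \cite{Bi}. Every connected Oka manifold carries such curves \cite[Theorem~1.4]{Ku}. Dinh and Sibony \cite[Problem~9.1]{DS} asked how slowly a universal meromorphic function can grow. For a general target, their problem reads as follows.

\begin{Quest}\label{Q}
Let $Y\subset\C\mathbb{P}^N$ be a quasi-projective Oka manifold. How small can the characteristic function
\[
T_f(r):=\int_1^r\frac{\mathrm{d}s}{s}\int_{|z|<s}f^*\omega_{\sf FS}
\]
of a universal entire curve $f:\C\to Y$ be?
\end{Quest}

For $Y=\C\mathbb{P}^n$, Chen, Huynh and Xie \cite{CHX} showed that transcendence is the only constraint: one can have $T_f(r)\leqslant\phi(r)\log r$ for any $\phi$ tending to infinity. Guo and Xie \cite{GX} extended this to several variables. Campana and Winkelmann \cite{CW} found dense entire curves of order zero in all rationally connected projective manifolds. On the other hand, nonconstant entire curves in $(\C^*)^n$ or in an abelian variety have positive order, as one sees by lifting them to the universal cover.

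In this paper we find a different obstruction to slow growth, which comes from hyperbolic geometry. Let $S$ be a closed oriented surface of genus $g\geqslant2$, and let
\[
\X:=\mathrm{Hom}(\pi_1S,\SL(\C))/\!/\SL(\C)
\]
be its character variety. This affine variety is irreducible and simply connected \cite{BLR}. The irreducible characters form a Zariski open complex manifold $\X^*$. Goldman's twist flows \cite{Go1} are complete on $\X^*$. They span its tangent bundle, because they are the Hamiltonian flows of the traces of simple closed curves, and these traces generate $\C[\X]$. Hence $\X^*$ is Oka by Gromov's criterion \cite{Gr}, and it carries universal entire curves.

A representation of $\pi_1S$ is \emph{quasi-Fuchsian} if it is faithful with discrete convex cocompact image. The characters of such representations form a nonempty open subset of $\X^*$. The \emph{lower order} of an entire curve $f$ is
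\[
\mu(f):=\liminf_{r\to+\infty}\frac{\log^+T_f(r)}{\log r}.
\]
Our main result is a Picard-type theorem with the optimal exponent.

\begin{Thm}\label{main}
Every nonconstant entire curve $f:\C\to\X$ passing through a quasi-Fuchsian character satisfies
\[
\mu(f)\geqslant 1/2.
\]
Conversely, every quasi-Fuchsian character lies on a nonconstant entire curve with $T_f(r)=O(\sqrt r)$.
\end{Thm}

The curves in the second assertion are classical. They are the monodromies of the equations $y''+(q_0+zq)y=0$ on a compact Riemann surface (cf.\ \cite{Du1,Du2}). The theorem says that no entire deformation of a quasi-Fuchsian group has smaller order than these monodromies. A universal curve has dense image, so we obtain a lower bound in Question~\ref{Q}.

\begin{Cor}\label{univ}
Every dense entire curve in $\X$, and in particular every universal entire curve in $\X^*$, has lower order at least $1/2$.
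\end{Cor}

The exponent is sharp in Theorem~\ref{main}. We do not know whether it is sharp in Corollary~\ref{univ}, nor whether $\X^*$ has a universal curve of finite order.

There are many slowly growing curves in $\X$. Whang \cite{Wh1,Wh2} proved that a character lies on a nonconstant polynomial curve exactly when it has trace $\pm2$ on an essential simple closed curve or is reducible on an essential pair of pants. Thus polynomial curves have Zariski dense union, and Theorem~\ref{main} was known for them. Whang also showed that every character has bounded trace on some essential simple closed curve \cite[Theorem~1.2]{Wh1}. This extends a theorem of Bers, and underlies his descent for integral points. Our second result shows that a bound of this kind holds simultaneously along any entire curve of lower order less than $1/2$.

\begin{Thm}\label{pants}
For every $\lambda<1/2$ there is a constant $C=C(g,\lambda)$ with the following property. Let $f:\C\to\X$ be an entire curve which meets $\X^*$ and has $\mu(f)\leqslant\lambda$. Then for every $R>0$ there is a pants decomposition $\mathscr{P}_R$ of $S$ such that
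\[
|\tr_\gamma f(z)|\leqslant C,\qquad\forall\,\gamma\in\mathscr{P}_R,\quad\forall\,|z|<R.
\]
\end{Thm}

For general Kleinian groups, Theorem~\ref{main} gives a gap. Either the arbitrarily slow growth of \cite{CHX} is possible, or the order is at least $1/2$.

\begin{Thm}\label{klein}
Let $\Gamma\subset\SL(\C)$ be a non-elementary torsion-free convex cocompact group. Consider the entire curves in its character variety which pass through the character of the inclusion.
\begin{itemize}
\item If $\Gamma$ is a nontrivial free product, then for every positive function $\phi$ tending to infinity, there is such a curve which is transcendental and has $T_f(r)\leqslant\phi(r)\log r$ for all large $r$.
\item Otherwise, every such curve is constant or has lower order at least $1/2$.
\end{itemize}
\end{Thm}

Here is a special case that can be stated in classical terms.

\begin{Cor}\label{cubic}
Let $u,v,w$ be entire functions of order less than $1/2$ satisfying the Markoff-type equation
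\[
u^2+v^2+w^2=uvw+2.
\]
If $u,v,w$ are all real and greater than $2$ at some point, then they are constant.
\end{Cor}

The condition at one point cannot be dropped, since $(2,\,s,\,s+i\sqrt2)$ is a solution for every entire function $s$.

Our proof combines Carleman's method \cite{Ca} with harmonic metrics. Each conformal structure on $S$ defines an energy function on $\X^*$, which is a potential for Hitchin's K\"ahler metric \cite{Hi}. For each radius $r$, we choose the conformal structure so as to nearly minimize the Hitchin area of $f(\mathbb{D}_r)$. Minimizing over Teichm\"uller space is an idea of Sacks--Uhlenbeck \cite{SU} and Schoen--Yau \cite{SY}, who applied it to the energy of a single representation. Here the minimizing condition balances the two components of the Higgs field along the circle $|z|=r$. For $\SL(\C)$ these components are nearly parallel when the energy is large. A Wirtinger-type inequality then shows that their angular frequencies add up to at least $1$, up to a small error. Hence the minimal area, once large, grows almost linearly in $r$. It is at most quadratic in the characteristic function, and this gives the exponent $1/2$.

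\medskip\noindent
{\bf Convention.} We write $\mathbb{D}_r:=\{|z|<r\}$, and $\oint u:=\frac1{2\pi}\int_0^{2\pi}u\,\mathrm{d}\theta$ for the mean of a function of $\theta$. Endomorphisms of a Hermitian space carry the inner product $\langle a,b\rangle:=\tr(ab^*)$.

\section{Preparations}

\subsection{Nevanlinna Theory}

Fix generators $\gamma_1,\dots,\gamma_k$ of $\pi_1S$. Fix a finite set $W\subset\pi_1S$, containing all $\gamma_i$ and all $\gamma_i\gamma_j$, whose trace functions generate $\C[\X]$. These functions embed $\X$ in $\C^{|W|}\subset\C\mathbb{P}^{|W|}$. Put
\[
\|\rho\|:=\Big(1+\sum_{\gamma\in W}|\tr\rho(\gamma)|^2\Big)^{1/2}.
\]
The First Main Theorem gives $T_f(r)=\oint\log\|f(re^{i\theta})\|+O(1)$. Thus a regular map between affine varieties increases $T_f$ by at most a constant factor and a bounded term. In particular, it does not increase $\mu(f)$, and $\mu(f)$ is independent of $W$.

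By the Poisson formula, a nonnegative subharmonic function $u$ on $\C$ satisfies
\begin{equation}\label{poisson}
u(z)\leqslant3\oint u(2re^{i\theta}),\qquad\forall\,|z|\leqslant r.
\end{equation}
Hence
\begin{equation}\label{maxmod}
\log\|f(z)\|\leqslant3\,T_f(2r)+O(1),\qquad\forall\,|z|\leqslant r.
\end{equation}

\subsection{Harmonic Metrics}

Let $\T$ be the Teichm\"uller space of $S$. Let $\sigma\in\T$, and let $\rho$ be an irreducible representation, with flat rank two bundle $(V,D)$. A Hermitian metric of determinant one on $V$ gives a splitting $D=\nabla+\Psi$. Here $\nabla$ is unitary, and $\Psi$ is a $1$-form with values in the rank three Euclidean bundle $\mathfrak p$ of traceless Hermitian endomorphisms.

In a local holomorphic coordinate $x=x_1+ix_2$ for $\sigma$, write $\Psi=\Psi_1\mathrm{d}x_1+\Psi_2\mathrm{d}x_2$. The flatness of $D$ means that
\begin{equation}\label{flat}
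\nabla_1\Psi_2=\nabla_2\Psi_1,\qquad[\nabla_1,\nabla_2]=-[\Psi_1,\Psi_2].
\end{equation}
The metric is \emph{harmonic} if
\begin{equation}\label{harm}
\nabla_1\Psi_1+\nabla_2\Psi_2=0.
\end{equation}
In that case we put
\[
\mathsf e:=|\Psi_1|^2+|\Psi_2|^2,\qquad J:=|\Psi_1\wedge\Psi_2|,
\]
where the wedge product is taken in $\Lambda^2\mathfrak p$. The \emph{energy} and the \emph{Hopf differential} are
\[
E(\sigma,\rho):=\int_S\mathsf e\,\mathrm{d}x_1\mathrm{d}x_2,\qquad
\Phi(\sigma,\rho):=\big(|\Psi_1|^2-|\Psi_2|^2-2i\langle\Psi_1,\Psi_2\rangle\big)\,\mathrm{d}x^2.
\]
We omit $\mathrm{d}x_1\mathrm{d}x_2$ from now on. Note that $\|\Phi\|_1:=\int_S|\Phi|\leqslant E$.

We use three known facts.
\begin{enumerate}
\item[(H1)] There is a unique harmonic metric of determinant one \cite{Do,Co}. Up to a universal factor, $E(\sigma,\rho)$ is the least Dirichlet energy of a $\rho$-equivariant map from $\widetilde S$ to hyperbolic space $\mathbb H^3$. By the implicit function theorem, the metric depends smoothly on $(\sigma,\rho)$ (cf.\ \cite{To}).
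\item[(H2)] The differential $\Phi$ is holomorphic. The derivative of $E(\cdot,\rho)$ in the direction of a Beltrami differential $\nu$ is $-c\,\mathrm{Re}\int_S\nu\,\Phi$, for a universal constant $c>0$ (cf.\ \cite[Section~3]{DW}).
\item[(H3)] If $\rho$ is quasi-Fuchsian, then $E(\cdot,\rho)$ is a positive proper function on $\T$, so its sublevel sets are compact \cite[Theorem~A]{GW}.
\end{enumerate}

The next lemma is a form of the standard Bochner estimate for Higgs fields \cite{Hi,Si}. It says that $\Psi_1$ and $\Psi_2$ are nearly parallel when the energy is large.

\begin{Lem}\label{area}
One has $\int_SJ\leqslant\sqrt{\pi(g-1)\,E}$.
\end{Lem}

\begin{proof}
Put $\varphi:=\Psi_1-i\Psi_2$, so that $|\varphi|^2=\mathsf e$. We may assume $\varphi\not\equiv0$. By \eqref{flat} and \eqref{harm}, we have $(\nabla_1+i\nabla_2)\varphi=0$. Applying $\nabla_1-i\nabla_2$ gives
\[
(\nabla_1^2+\nabla_2^2)\varphi=\tfrac12\big[[\varphi,\varphi^*],\varphi\big],\qquad[\varphi,\varphi^*]=2i[\Psi_1,\Psi_2].
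\]
Traceless Hermitian $2\times2$ matrices satisfy $|[a,b]|^2=2|a\wedge b|^2$. Hence
\[
\Delta\mathsf e=2|\nabla\varphi|^2+|[\varphi,\varphi^*]|^2=2|\nabla\varphi|^2+8J^2.
\]
Since $\nabla_2\varphi=i\nabla_1\varphi$, we also have $|\mathrm{d}\mathsf e|^2\leqslant2\mathsf e\,|\nabla\varphi|^2$. Therefore $\Delta\log\mathsf e\geqslant8J^2/\mathsf e$ outside the zeros of the holomorphic section $\varphi\,\mathrm{d}x$.

Let $n$ be the number of these zeros, counted with multiplicity. By Gauss--Bonnet for the metric $\mathsf e\,|\mathrm{d}x|^2$, the integral of $\Delta\log\mathsf e$ over their complement is $4\pi(2g-2-n)$. Thus $\int_SJ^2/\mathsf e\leqslant\pi(g-1)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We also need to compare energy with traces.

\begin{Lem}\label{traces}
\begin{enumerate}
\item[(i)] For each $\sigma\in\T$ there is $C_\sigma$ such that $E(\sigma,\rho)\leqslant C_\sigma(1+\log\|\rho\|)^2$ for all irreducible $\rho$.
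\item[(ii)] There is $c_g>0$ such that, for each $\sigma\in\T$, there is a pants decomposition $\mathscr P$ with
\[
|\tr\rho(\gamma)|\leqslant2\exp\sqrt{E(\sigma,\rho)/c_g}
\]
for all $\gamma\in\mathscr P$ and all irreducible $\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Call a tuple $A=(A_1,\dots,A_k)$ of $2\times2$ matrices \emph{minimal} if it has the least Euclidean norm in its conjugacy class. Suppose that all $\tr A_i$ and all $\tr A_iA_j$ vanish. Then the $A_i$ span a totally isotropic subspace of $\mathfrak{sl}_2(\C)$, so they are multiples of one nilpotent matrix. Such a tuple is minimal only if it is zero. The minimal tuples of norm one form a compact set, so by homogeneity every minimal tuple satisfies
\[
|A|\leqslant C\max_{i,j}\big\{|\tr A_i|,\ |\tr A_iA_j|^{1/2}\big\}.
\]
An irreducible representation has a closed conjugacy class. After conjugating, we may therefore assume that each $\rho(\gamma_i)$ has norm at most $C\|\rho\|$. Then each $\rho(\gamma_i)$ moves the base point $o\in\mathbb H^3$ by at most $L:=C'(1+\log\|\rho\|)$.

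Fix a smooth triangulation of $S$ and a lift of each vertex. Send these lifts to $o$. Extend equivariantly, first to all vertices, then along edges by geodesics, and then over triangles by geodesic coning. The image of each triangle has diameter $O(L)$. The distance in $\mathbb H^3$ is convex, so the map is $O(L)$-Lipschitz. Now apply (H1).

(ii) By Bers' theorem and the collar lemma \cite[Chapters~4 and~5]{Bu}, there is a pants decomposition each of whose curves is the core of an annulus conformal to $(\R/\Z)\times(0,c_g)$. On some circle $\{x_2=\text{const}\}$ of such an annulus, $\int_0^1|\Psi_1|^2\,\mathrm{d}x_1\leqslant E/c_g$. A nonzero $D$-parallel section $s$ along this circle satisfies $|\partial_1\log|s||\leqslant|\Psi_1|$. Hence both eigenvalues of the holonomy have modulus at most $\exp\sqrt{E/c_g}$.
\end{proof}

\subsection{A Wirtinger-Type Inequality}

The exponent $1/2$ originates in the next lemma. Its extremal cases are the periodic pair $(1,\sqrt2\cos\theta)$, with frequencies $0$ and $1$, and the antiperiodic pair $(\sqrt2\cos\frac\theta2,\sqrt2\sin\frac\theta2)$, with frequencies $\frac12$ and $\frac12$. We write $\|U\|_2^2:=\oint|U|^2$, and $U'$ for the covariant derivative.

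\begin{Lem}\label{wirt}
For every $\epsilon\in(0,1)$ there is $\kappa>0$ with the following property. Let $U_1,U_2$ be smooth sections of a rank three Euclidean bundle with a metric connection over $\R/2\pi\Z$. If
\[
\oint\langle U_i,U_j\rangle=\delta_{ij},\qquad\oint|U_1\wedge U_2|\leqslant\kappa,
\]
then $\|U_1'\|_2+\|U_2'\|_2\geqslant1-\epsilon$.
\end{Lem}

\begin{proof}
By parallel transport, sections become maps $U:[0,2\pi]\to\R^3$ with $U(2\pi)=hU(0)$, for a fixed $h\in\mathrm O(3)$. Suppose that there are counterexamples with $\kappa\to0$. They are bounded in the Sobolev space $W^{1,2}$. Along a subsequence they converge weakly and uniformly, and the matrices $h$ converge too. The limits satisfy the boundary condition for the limiting $h$, are orthonormal in $L^2$, and have
\[
U_1\wedge U_2\equiv0,\qquad\|U_1'\|_2+\|U_2'\|_2\leqslant1-\epsilon.
\]

\noindent{\bf Case 1:} Both $U_1$ and $U_2$ have a zero. Then each $|U_i|$ is a periodic function with a zero. The first Dirichlet eigenvalue of an interval of length $2\pi$ is $1/4$. Hence $\|U_i'\|_2\geqslant1/2$ for $i=1,2$, a contradiction.

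\smallskip
\noindent{\bf Case 2:} One of them, say $U_1$, has no zero. Put $\xi:=U_1/|U_1|$. Then $U_i=u_i\xi$, where $u_1,u_2$ are periodic real functions, orthonormal in $L^2$. Since $\xi'\perp\xi$, we have $|U_i'|\geqslant|u_i'|$. The inequalities of Wirtinger and Bessel give
\[
\|U_1'\|_2^2+\|U_2'\|_2^2\geqslant2-\Big(\oint u_1\Big)^2-\Big(\oint u_2\Big)^2\geqslant1,
\]
again a contradiction.
\end{proof}

\section{Monotonicity}

Let $f:\C\to\X$ be an entire curve which meets $\X^*$. The complement of $\Omega:=f^{-1}(\X^*)$ is a closed discrete subset of $\C$. For $z\in\Omega$ we write $E(\sigma,z):=E(\sigma,f(z))$, and similarly for $\Phi$. Theorem~\ref{pants} and the lower bound in Theorem~\ref{main} will follow from the next statement.

\begin{Pro}\label{key}
For every $\lambda<1/2$ there is $M=M(g,\lambda)$ with the following property. If $\mu(f)\leqslant\lambda$, then for every $R>0$ there is $\sigma\in\T$ such that
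\[
E(\sigma,z)\leqslant M,\qquad\forall\,z\in\Omega\cap\mathbb{D}_R.
\]
\end{Pro}

\subsection{The Laplacian of the Energy}

Fix $\sigma$. The irreducible representations form a holomorphic principal $\mathrm{PSL}_2(\C)$-bundle over $\X^*$. So on each small disc $\Omega'\subset\Omega$, the curve $f$ lifts to a holomorphic family of representations. This family defines a bundle $V$ over $S\times\Omega'$. It carries the flat connection $D$ along $S$ and a holomorphic structure along $\Omega'$, and these commute.

Equip $V$ with the harmonic metrics. Extend $\nabla$ to a unitary connection over $S\times\Omega'$ by using the Chern connection along $\Omega'$. Two lifts of $f$ are locally conjugate by a holomorphic map to $\SL(\C)$, which is unique up to sign. Therefore the Euclidean bundle $\mathfrak p$, its metric connection $\nabla$, and the form $\Psi$ are well defined on all of $S\times\Omega$.

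The next formula expresses the fact that $E$ is a K\"ahler potential \cite{Hi}. We include the proof because the exact constant matters.

\begin{Lem}\label{laplace}
In any local holomorphic coordinate $\zeta=t+i\theta$ on $\Omega$,
\[
(\partial_t^2+\partial_\theta^2)E=2\int_S\sum_{j=1}^2\big(|\nabla_t\Psi_j|^2+|\nabla_\theta\Psi_j|^2\big).
\]
If $E(\sigma,\cdot)$ is constant, then $f$ is constant.
\end{Lem}

\begin{proof}
The relation $[\nabla_{\bar\zeta},D_j]=0$ reads $[\nabla_{\bar\zeta},\nabla_j]=-\nabla_{\bar\zeta}\Psi_j$. The curvature of $\nabla$ is skew-Hermitian and $\Psi_j$ is Hermitian. Taking adjoints therefore gives $[\nabla_\zeta,\nabla_j]=\nabla_\zeta\Psi_j$, that is,
\begin{equation}\label{comm}
[\nabla_\zeta,D_j]=2\nabla_\zeta\Psi_j.
\end{equation}
Let $\mathsf R:=[\nabla_{\bar\zeta},\nabla_\zeta]$, an endomorphism of $V$. By \eqref{comm} and the Jacobi identity,
\[
2\nabla_{\bar\zeta}\nabla_\zeta\Psi_j=[\mathsf R,D_j]=-\nabla_j\mathsf R+[\mathsf R,\Psi_j].
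\]
We have $\tr(\Psi_j[\mathsf R,\Psi_j])=0$. By Stokes' theorem and \eqref{harm}, we also have $\int_S\sum_j\tr(\Psi_j\nabla_j\mathsf R)=0$. Hence $\int_S\sum_j\tr(\Psi_j\nabla_{\bar\zeta}\nabla_\zeta\Psi_j)=0$, and
\[
\partial_{\bar\zeta}\partial_\zeta E
=2\int_S\sum_j\tr\big(\nabla_{\bar\zeta}\Psi_j\,\nabla_\zeta\Psi_j\big)
=\frac12\int_S\sum_j\big(|\nabla_t\Psi_j|^2+|\nabla_\theta\Psi_j|^2\big).
\]
This is the desired formula.

If $E(\sigma,\cdot)$ is constant, then $\nabla_\zeta\Psi=0$. By \eqref{comm}, both $\nabla_\zeta$ and $\nabla_{\bar\zeta}$ commute with $D$. Parallel transport along $\Omega'$ then identifies the flat bundles, so $f$ is constant.
\end{proof}

Thus $E(\sigma,\cdot)$ is subharmonic on $\Omega$. By Lemma~\ref{traces}\,(i) it is bounded near each point of $\C\setminus\Omega$. So it extends to a nonnegative subharmonic function on $\C$, and
\[
H(t,\sigma):=\oint E(\sigma,e^{t+i\theta})
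\]
is nonnegative, nondecreasing and convex in $t\in\R$.

Call $t$ \emph{regular} if the circle $\{|z|=e^t\}$ lies in $\Omega$. The other values of $t$ form a closed discrete set, independent of $\sigma$. The function $H$ is smooth in $(t,\sigma)$ at regular $t$.

\subsection{Estimate on One Circle}

Fix $\epsilon\in(0,1/5)$. For regular $t$, put
\[
F(t,\sigma):=(\partial_t+\epsilon)H(t,\sigma),\qquad
\Theta(t,\sigma):=(\partial_t+\epsilon)\oint\Phi(\sigma,e^{t+i\theta}).
\]
Up to a constant factor, $\partial_tH$ is the Hitchin area of $f(\mathbb{D}_{e^t})$. The term $\epsilon H$ is added so that $F$ controls the energy itself. By the monotonicity and convexity of $H$, the function $F$ is nondecreasing in $t$, and
\begin{equation}\label{FH}
\epsilon H(t,\sigma)\leqslant F(t,\sigma)\leqslant H(t+1,\sigma).
\end{equation}
By (H2), $\Theta$ is a holomorphic quadratic differential, and the derivative of $F(t,\cdot)$ in the direction $\nu$ is $-c\,\mathrm{Re}\int_S\nu\,\Theta$.

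\begin{Lem}\label{circle}
There is $K=K(g,\epsilon)$ such that, for all regular $t$ and all $\sigma\in\T$,
\[
F\leqslant\frac{\partial_t^2H}{1-3\epsilon}+\|\Theta\|_1+K\sqrt H.
\]
\end{Lem}

\begin{proof}
Fix a point of $S$ and a holomorphic coordinate $x$ near it. At this point, $\Psi_1$ and $\Psi_2$ are sections of $\mathfrak p$ over the circle $z=e^{t+i\theta}$. Put
\[
N_{ij}:=\oint\langle\Psi_i,\Psi_j\rangle,\qquad B_{ij}:=(\partial_t+\epsilon)N_{ij},
\]
\[
n_j:=\|\Psi_j\|_2,\qquad v_j:=\|\nabla_t\Psi_j\|_2,\qquad p_j:=\|\nabla_\theta\Psi_j\|_2.
\]
By the definitions and Lemma~\ref{laplace}, the quantities $F$, $\|\Theta\|_1$ and $\partial_t^2H$ are the integrals over $S$ of
\[
B_{11}+B_{22},\qquad\beta:=|B_{11}-B_{22}-2iB_{12}|,\qquad Q:=2\sum_j(v_j^2+p_j^2),
\]
respectively. Let $\kappa$ be given by Lemma~\ref{wirt}. We claim that
\begin{equation}\label{pointwise}
B_{11}+B_{22}\leqslant\frac Q{1-3\epsilon}+\beta+\frac4\kappa\oint J.
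\end{equation}

Each term of \eqref{pointwise} is unchanged when the coordinate $x$ is rotated. So we may assume that $N_{12}=0$ at the given point and the given $t$. Let $b:=\min\{B_{11},B_{22}\}$. Then $B_{11}+B_{22}\leqslant2b+\beta$, so it suffices to bound $2b$, and we may assume $b>0$. By Cauchy--Schwarz,
\begin{equation}\label{b}
b\leqslant2n_jv_j+\epsilon n_j^2,\qquad j=1,2.
\end{equation}

\noindent{\bf Case 1:} $\oint J<\kappa\,n_1n_2$. Put $s_j:=p_j/n_j$. Lemma~\ref{wirt}, applied to $\Psi_1/n_1$ and $\Psi_2/n_2$, gives $s_1+s_2\geqslant1-\epsilon$. We have the identity
\[
v_j^2+p_j^2-(s_j-\epsilon)(2n_jv_j+\epsilon n_j^2)=\big(v_j-(s_j-\epsilon)n_j\big)^2+\epsilon s_jn_j^2.
\]
Together with \eqref{b}, it shows that $v_j^2+p_j^2\geqslant(s_j-\epsilon)\,b$ when $s_j\geqslant\epsilon$. The same inequality is trivial when $s_j<\epsilon$. Summing over $j$ gives $Q\geqslant2b\,(1-3\epsilon)$.

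\smallskip
\noindent{\bf Case 2:} $\oint J\geqslant\kappa\,n_1n_2$. Choose $j$ for which $n_j$ is smaller, so that $n_j^2\leqslant\kappa^{-1}\oint J$. By \eqref{b},
\[
2b\leqslant2v_j^2+4n_j^2\leqslant Q+\frac4\kappa\oint J.
\]

This proves \eqref{pointwise}. Integrate it over $S$. By Lemma~\ref{area} and Jensen's inequality,
\[
\int_S\oint J\leqslant\oint\sqrt{\pi(g-1)E}\leqslant\sqrt{\pi(g-1)H}.
\]
So the lemma holds with $K=4\sqrt{\pi(g-1)}/\kappa$.
\end{proof}

\subsection{Estimate of the Growth Rate}

We now choose $\sigma$ so that $\Theta$ is small. The function $F(t,\cdot)$ need not attain its infimum, so we multiply it by a small power of a proper function. Fix a Fuchsian representation $\rho_*$, and put
\[
P(\sigma):=E(\sigma,\rho_*),\qquad
G(t,\sigma):=\big(1+F(t,\sigma)\big)P(\sigma)^\epsilon,\qquad
m(t):=\min_{\sigma\in\T}G(t,\sigma).
\]
Since $G\geqslant P^\epsilon$, the minimum exists for every regular $t$, by (H3).

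\begin{Lem}\label{minimizer}
There is $M_0=M_0(g,\epsilon)$ with the following property. If $t$ is regular, $\sigma$ minimizes $G(t,\cdot)$, and $F(t,\sigma)\geqslant M_0$, then
\[
\partial_tG(t,\sigma)\geqslant(1-5\epsilon)\,G(t,\sigma).
\]
\end{Lem}

\begin{proof}
The differential of $\log G(t,\cdot)$ vanishes at $\sigma$. By (H2), this means that
\[
\frac{\Theta}{1+F}+\epsilon\,\frac{\Phi(\sigma,\rho_*)}{P}=0.
\]
Since $\|\Phi(\sigma,\rho_*)\|_1\leqslant P$, we get $\|\Theta\|_1\leqslant\epsilon(1+F)$. Lemma~\ref{circle} and \eqref{FH} now give
\[
\partial_tF\geqslant\partial_t^2H\geqslant(1-3\epsilon)\Big(F-\epsilon(1+F)-K\sqrt{F/\epsilon}\Big).
\]
As $(1-3\epsilon)(1-\epsilon)>1-5\epsilon$, the right-hand side is at least $(1-5\epsilon)(1+F)$ once $F$ exceeds a constant depending only on $g$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $\epsilon$ so that $\lambda<(1-5\epsilon)/2$. For each regular $t$, choose a minimizer $\sigma_t$ of $G(t,\cdot)$. No continuity in $t$ is required.

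Suppose that $F(t,\sigma_t)\geqslant M_0$ for all large regular $t$. The function $m$ is positive and nondecreasing, hence differentiable almost everywhere. Let $t$ be a large regular point of differentiability. We have $m(s)\leqslant G(s,\sigma_t)$ for $s$ near $t$, with equality at $s=t$. By Lemma~\ref{minimizer},
\[
m'(t)=\partial_tG(t,\sigma_t)\geqslant(1-5\epsilon)\,m(t).
\]
The increment of a nondecreasing function is at least the integral of its derivative. Applying this to $\log m$, we find $c_0>0$ such that $m(t)\geqslant c_0\,e^{(1-5\epsilon)t}$ for all large regular $t$.

On the other hand, fix any $\sigma_*\in\T$. By \eqref{FH}, Lemma~\ref{traces}\,(i) and \eqref{maxmod},
\[
m(t)\leqslant\big(1+H(t+1,\sigma_*)\big)P(\sigma_*)^\epsilon\leqslant C\big(1+T_f(2e^{t+1})\big)^2.
\]
The regular values of $t$ are dense. Hence $\mu(f)\geqslant(1-5\epsilon)/2>\lambda$, a contradiction.

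So there are arbitrarily large regular $t$ with $F(t,\sigma_t)<M_0$. Take one with $e^t>2R$. By \eqref{poisson} and \eqref{FH},
\[
E(\sigma_t,z)\leqslant3H(t,\sigma_t)\leqslant3M_0/\epsilon,\qquad\forall\,z\in\mathbb{D}_R.
\]
Thus $M:=3M_0/\epsilon$ works.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem~\ref{pants}]
Take $\sigma$ from Proposition~\ref{key}, and let $\mathscr P_R$ be the pants decomposition given by Lemma~\ref{traces}\,(ii). Its traces are bounded by $C:=2\exp\sqrt{M/c_g}$ on $\Omega\cap\mathbb{D}_R$, and hence on $\mathbb{D}_R$ by continuity.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Suppose that $f(z_0)$ is quasi-Fuchsian and that $\mu(f)<1/2$. Then $z_0\in\Omega$. Proposition~\ref{key} gives $\sigma_k\in\T$ with $E(\sigma_k,\cdot)\leqslant M$ on $\Omega\cap\mathbb{D}_k$. In particular $E(\sigma_k,z_0)\leqslant M$ for large $k$. By (H3), a subsequence of $(\sigma_k)$ converges to some $\sigma_\infty\in\T$.

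By continuity, $E(\sigma_\infty,\cdot)\leqslant M$ on all of $\Omega$. Its subharmonic extension to $\C$ is therefore bounded, hence constant. By Lemma~\ref{laplace}, $f$ is constant.
\end{proof}

\section{Constructions and Applications}

\subsection{Curves of Order $1/2$}

For the second assertion of Theorem~\ref{main}, we recall the classical construction (cf.\ \cite{Du1}). Let $\rho$ be quasi-Fuchsian. The quotient of a component of its domain of discontinuity is a compact Riemann surface with a projective structure. Write this surface as $\mathbb H^2/\Gamma_0$, and lift $\Gamma_0\cong\pi_1S$ to $\SL(\R)$. The developing map is a ratio of two solutions of $y''+q_0y=0$ on $\mathbb H^2$, where $q_0$ is a holomorphic quadratic differential for $\Gamma_0$.

Take another such differential $q\neq0$, and consider
\[
y''+(q_0+zq)\,y=0,\qquad z\in\C.
\]
The group $\Gamma_0$ acts on the solutions, viewed as differentials of weight $-1/2$, and preserves the Wronskian. In the basis normalized at a fixed point of $\mathbb H^2$, this gives representations $\rho_z:\pi_1S\to\SL(\C)$ whose entries are entire in $z$. After multiplying all of them by one fixed sign character, we may assume that $\rho_0$ is conjugate to $\rho$. The curve $f(z):=[\rho_z]$ is nonconstant, since the holonomy map on projective structures is locally injective \cite[Theorem~5.1]{Du1}.

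For $|z|\geqslant1$, the vector $(y,\,y'/\sqrt{|z|})$ satisfies a linear system whose coefficients are $O(\sqrt{|z|})$ on compact subsets of $\mathbb H^2$. Gronwall's inequality gives $\log\|f(z)\|=O(\sqrt{|z|})$. Hence $T_f(r)=O(\sqrt r)$, and Theorem~\ref{main} is proved.\qed

\subsection{Kleinian Groups}

\begin{proof}[Proof of Theorem~\ref{klein}]
First let $\Gamma=\Gamma_1*\Gamma_2$, and choose nontrivial elements $a\in\Gamma_1$ and $b\in\Gamma_2$. They are not scalar, since $\Gamma$ is torsion-free. So a general nilpotent matrix $N$ has $\tr(aN)\tr(bN)\neq0$. For $s\in\C$, let $\rho_s$ be the inclusion on $\Gamma_1$ and the conjugation by $I+sN$ on $\Gamma_2$. This is a polynomial family. It is nonconstant, because the coefficient of $s^2$ in $\tr\rho_s(ab)$ is $-\tr(aN)\tr(bN)$.

Now put $s(z):=z\prod_{k\geqslant1}(1-z/a_k)$. If $a_k\to+\infty$ fast enough, then $\log\max_{|z|=r}|s(z)|=o(\phi(r)\log r)$. The curve $f(z):=[\rho_{s(z)}]$ is transcendental and has the required growth.

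Next suppose that $\Gamma$ is not a free product. Let $f$ be an entire curve with $\mu(f)<1/2$ such that $f(z_0)$ is the character of the inclusion. We use the following standard facts \cite{Ma,Ka}.
\begin{itemize}
\item The manifold $\mathbb H^3/\Gamma$ is compactified by its conformal boundary, a finite and possibly empty union of closed surfaces $S_j$ of genus at least two.
\item Since $\Gamma$ is neither cyclic nor a free product, each $S_j$ is incompressible, by the loop theorem. The subgroups $\pi_1S_j\subset\Gamma$ are then quasi-Fuchsian.
\item Representations near the inclusion are quasiconformal deformations of it. Locally, they are determined up to conjugacy by the marked conformal structures of the $S_j$.
\end{itemize}
Restriction to $\pi_1S_j$ is a regular map of character varieties, so it does not increase the lower order. By Theorem~\ref{main}, the restriction of $f(z)$ to each $\pi_1S_j$ is independent of $z$. For $z$ near $z_0$, the surface $S_j$ is one of the two conformal boundary components of this fixed quasi-Fuchsian group. Its marked conformal structure is therefore constant, by continuity. Hence $f$ is constant near $z_0$, and so on $\C$.
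\end{proof}

\subsection{The Markoff-Type Equation}

\begin{proof}[Proof of Corollary~\ref{cubic}]
Let $\mathbb F$ be the free group on $a,b$. By Fricke's theorem, for each $z$ there is a representation $\rho_z:\mathbb F\to\SL(\C)$ with traces $u(z),v(z),w(z)$ on $a,b,ab$. All its other traces are fixed polynomials in these three. In particular,
\[
\tr\rho_z([a,b])=u^2+v^2+w^2-uvw-2=0,
\]
so $\rho_z([a,b]^2)=-I$. Let $\mathscr N$ be the normal closure of $[a,b]^2$. Then $\rho_z|_{\mathscr N}$ takes values in $\{\pm I\}$ and is independent of $z$.

Let $u,v,w$ be real and greater than $2$ at $z_0$. By \cite{Go2}, the projectivization of $\rho_{z_0}$ is conjugate to the holonomy of a hyperbolic torus with one cone point of angle $\pi$. Thus it embeds $\mathbb F/\mathscr N$ as a cocompact Fuchsian group. Choose a torsion-free subgroup $\mathbb F'/\mathscr N$ of finite index. This is a closed surface group, and it lifts to $\SL(\R)$. Hence there is a character $\chi:\mathbb F'\to\{\pm1\}$ such that $\chi\rho_{z_0}$ is trivial on $\mathscr N$.

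Then $\chi\rho_z$ is trivial on $\mathscr N$ for every $z$. These representations define an entire curve of order less than $1/2$ in the character variety of $\mathbb F'/\mathscr N$, passing through a Fuchsian character. By Theorem~\ref{main} it is constant.

Choose $k\geqslant1$ with $a^k,b^k,(ab)^k\in\mathbb F'$. The traces of these elements are independent of $z$, and they are monic polynomials of degree $k$ in $u$, $v$, $w$ respectively. Therefore $u,v,w$ are constant.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} Birkhoff, G.D.: \emph{D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres.} C. R. Acad. Sci. Paris 189 (1929), 473--475.

\bibitem{BLR} Biswas, I.; Lawton, S.; Ramras, D.: \emph{Fundamental groups of character varieties: surfaces and tori.} Math. Z. 281 (2015), 415--425.

\bibitem{Bu} Buser, P.: \emph{Geometry and spectra of compact Riemann surfaces.} Birkh\"auser, 1992.

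\bibitem{CW} Campana, F.; Winkelmann, J.: \emph{Dense entire curves in rationally connected manifolds.} arXiv:1905.01104.

\bibitem{Ca} Carleman, T.: \emph{Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques.} C. R. Acad. Sci. Paris 196 (1933), 995--997.

\bibitem{CHX} Chen, Z.; Huynh, D.T.; Xie, S.-Y.: \emph{Universal entire curves in projective spaces with slow growth.} arXiv:2304.04929.

\bibitem{Co} Corlette, K.: \emph{Flat $G$-bundles with canonical metrics.} J. Differential Geom. 28 (1988), 361--382.

\bibitem{DW} Daskalopoulos, G.; Wentworth, R.: \emph{Harmonic maps and Teichm\"uller theory.} arXiv:math/0604403.

\bibitem{DS} Dinh, T.-C.; Sibony, N.: \emph{Some open problems on holomorphic foliation theory.} Acta Math. Vietnam. 45 (2020), 103--112.

\bibitem{Do} Donaldson, S.K.: \emph{Twisted harmonic maps and the self-duality equations.} Proc. London Math. Soc. 55 (1987), 127--131.

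\bibitem{Du1} Dumas, D.: \emph{Complex projective structures.} arXiv:0902.1951.

\bibitem{Du2} Dumas, D.: \emph{Holonomy limits of complex projective structures.} arXiv:1105.5102.

\bibitem{Go1} Goldman, W.M.: \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations.} Invent. Math. 85 (1986), 263--302.

\bibitem{Go2} Goldman, W.M.: \emph{The modular group action on real $SL(2)$-characters of a one-holed torus.} Geom. Topol. 7 (2003), 443--486.

\bibitem{GW} Goldman, W.M.; Wentworth, R.: \emph{Energy of twisted harmonic maps of Riemann surfaces.} arXiv:math/0506212.

\bibitem{Gr} Gromov, M.: \emph{Oka's principle for holomorphic sections of elliptic bundles.} J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem{GX} Guo, B.; Xie, S.-Y.: \emph{Universal holomorphic maps with slow growth I. An algorithm.} arXiv:2306.11193.

\bibitem{Hi} Hitchin, N.J.: \emph{The self-duality equations on a Riemann surface.} Proc. London Math. Soc. 55 (1987), 59--126.

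\bibitem{Ka} Kapovich, M.: \emph{Hyperbolic manifolds and discrete groups.} Birkh\"auser, 2001.

\bibitem{Ku} Kusakabe, Y.: \emph{Dense holomorphic curves in spaces of holomorphic maps and applications to universal maps.} arXiv:1702.08022.

\bibitem{Ma} Marden, A.: \emph{The geometry of finitely generated Kleinian groups.} Ann. of Math. 99 (1974), 383--462.

\bibitem{SU} Sacks, J.; Uhlenbeck, K.: \emph{Minimal immersions of closed Riemann surfaces.} Trans. Amer. Math. Soc. 271 (1982), 639--652.

\bibitem{SY} Schoen, R.; Yau, S.-T.: \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature.} Ann. of Math. 110 (1979), 127--142.

\bibitem{Si} Simpson, C.: \emph{Higgs bundles and local systems.} Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{To} To\v{s}i\'c, O.: \emph{Non-strict plurisubharmonicity of energy on Teichm\"uller space.} arXiv:2305.05626.

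\bibitem{Wh1} Whang, J.P.: \emph{Nonlinear descent on moduli of local systems.} arXiv:1710.01848.

\bibitem{Wh2} Whang, J.P.: \emph{Arithmetic of curves on moduli of local systems.} Algebra Number Theory 14 (2020), 2575--2605.

\end{thebibliography}
\end{document}
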